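\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp energy--entropy criterion]{The sharp energy--entropy criterion for Ising chains with arbitrary couplings and applications to roughening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J\ge0$ be a summable, translation invariant pair coupling on $\ZZ$ and let $\kappa=\liminf_N(\log N)^{-1}\sum_r\min(r,N)J(r)$. We prove that the Ising chain can be magnetized by changing finitely many values of $J$ if and only if $\kappa>1/2$. No regularity of $J$ is assumed. A non-zero magnetization $m$ always satisfies $2\kappa m^2\ge1$, so the transition is discontinuous whenever $0<\kappa<\infty$. For the discrete Gaussian and solid-on-solid chains the corresponding threshold is $\kappa=1$, and a localized phase exists at low temperature exactly when $\kappa>0$. We also give a resistance condition under which the discrete Gaussian chain roughens although its domain walls may have polynomially growing energy.
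\end{abstract}

\maketitle

\section{Introduction}

Order in one dimension is decided by a competition between the energy and the entropy of domain walls. For an Ising chain with couplings $J(r)$, measured in units of the temperature, reversing $N$ consecutive spins costs $4E_N$, where
\[ E_N=\sum_{r\ge1}\min(r,N)J(r), \]
while the positions of the two walls carry entropy $2\log N$. This comparison, due to Thouless \cite{T}, suggests that order is possible precisely when
\[ \kappa:=\liminf_{N\to\infty}\frac{E_N}{\log N}>\frac12 . \]
For power laws the picture is well established. Order was proved by Dyson \cite{D} and, for inverse square couplings, by Fr\"ohlich and Spencer \cite{FS}. In the inverse square case the exact threshold and the jump of the magnetization come from \cite{NS,AN,ACCN,IN}; see \cite{DGT} for shorter proofs and \cite{Bh} for the size of the jump.

For general couplings the threshold has not been known. Berbee's criterion \cite{Be} excludes order when $\kappa<1/8$. Wang, Li, Chen and Yao \cite{WLCY} recently showed that some multiple of $J$ orders if and only if $\kappa>0$. Their proof does not identify the threshold. They also proved a jump of the magnetization under the assumption $\limsup E_N/\log N<\infty$, and asked what happens without it. The purpose of this paper is to prove the criterion $\kappa>1/2$ for all summable couplings, and to carry it over to interface models.

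Section \ref{sec:pre} collects notation and an inequality of Lebowitz. In Section \ref{sec:ent} we show that a non-zero magnetization satisfies $2\kappa m^2\ge1$ (Theorem \ref{thm:gap}). This replaces the upper limit in \cite{WLCY} by the lower limit.

Section \ref{sec:two} contains our two main tools. The first turns local order into a large response to a weak field. The second turns such a response into order on a longer scale. In Section \ref{sec:main} we alternate them and obtain the main result: a chain can be magnetized by strengthening finitely many couplings if and only if $\kappa>1/2$ (Theorem \ref{thm:main}). The proof uses neither blocks nor contours, which is why gaps and arithmetic structure in the support of $J$ cause no difficulty.

Integer valued interfaces are treated in Section \ref{sec:int}. Earlier work concerns power laws \cite{KH,FZ,Ga,CDL}. Theorem \ref{thm:int} locates the threshold for arbitrary couplings and characterizes those which have a localized phase. In Section \ref{sec:res} we give a condition for roughening in terms of a resistance. Examples are discussed in the last section.

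Some questions are not settled here. We do not prove that $2\kappa m^2=1$ at the critical point of a general chain, but only that this holds in the limit of strong nearest neighbor coupling. We do not prove continuity of the transition for $\kappa=\infty$. For the discrete Gaussian chain the case $\kappa=1$ is left undecided.

\section{Preliminaries on Ising chains}\label{sec:pre}

We fix notation and recall some standard facts, for which see \cite{Ge,Si}.

\subsection*{Couplings}
A \emph{coupling} is a summable function $J:\{1,2,\dots\}\to[0,\infty)$. We write $E_N(J)$ and $\kappa(J)\in[0,\infty]$ for the quantities defined above. Changing finitely many values of $J$ does not change $\kappa(J)$. Exactly $2\min(r,N)$ edges of length $r$ leave an interval of $N$ sites.

Throughout, $F$ is a finite set of positive integers with greatest common divisor one, and $\ell$ is such that $1$ is a sum of $\ell$ elements of $F\cup(-F)$. The main example is $F=\{1\}$, $\ell=1$.

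\subsection*{Gibbs states}
For $h\ge0$ consider the formal weight
\[ \exp\Big(\sum_{x<y}J(y-x)\sigma_x\sigma_y+h\sum_x\sigma_x\Big),\qquad\sigma\in\{\pm1\}^\ZZ . \]
The plus state $\langle\cdot\rangle^+_{J,h}$ and the free state $\langle\cdot\rangle^{\rm f}_{J,h}$ are translation invariant Gibbs states. We put
\[ M(J,h)=\langle\sigma_0\rangle^+_{J,h},\qquad m(J)=M(J,0),\qquad S_J(x)=\langle\sigma_0\sigma_x\rangle^{\rm f}_{J,0}. \]
By Griffiths' inequalities, correlations increase with $J$ and $h$, and are larger in the plus state than in the free state. In particular $M(J,h)\ge\tanh h$. Summability gives $m(J)<1$. The plus state is mixing, so $\langle\sigma_0\sigma_x\rangle^+_{J,h}$, which is at least $M(J,h)^2$, tends to $M(J,h)^2$ as $|x|\to\infty$. The function $\beta\mapsto m(\beta J)$ is right continuous. We set $\beta_c(J)=\inf\{\beta:m(\beta J)>0\}$.

The pressure $P(J,h)$ satisfies $0\le P(J,h)-P(J,0)\le h$. The function $t\mapsto P(J+t\One_F,h)$ is convex. At each $t$, the number $\sum_{r\in F}\langle\sigma_0\sigma_r\rangle$, computed in any translation invariant Gibbs state, is a subgradient of it.

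\subsection*{Lebowitz' inequality}
Write $\sigma_B=\prod_{x\in B}\sigma_x$. The short proof of the following result is recalled in the appendix.

\begin{proposition}[{\cite{L}}]\label{prop:L}
Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be Ising measures on the same finite set with non-negative couplings and fields, those of the first being at least those of the second. Then, for all sets $B$ and $C$,
\[ \langle\sigma_B\rangle-\langle\sigma_B\rangle'\ge\big|\langle\sigma_B\sigma_C\rangle\langle\sigma_C\rangle'-\langle\sigma_C\rangle\langle\sigma_B\sigma_C\rangle'\big| . \]
\end{proposition}

Take $B=\{y,z\}$ and $C=\{y\}$, and let the two measures differ by an infinitesimal field at $0$. This gives
\begin{equation}\label{eq:L}
\langle\sigma_0\sigma_y\sigma_z\rangle-\langle\sigma_0\rangle\langle\sigma_y\sigma_z\rangle\ge\big|\langle\sigma_0\sigma_y\rangle\langle\sigma_z\rangle-\langle\sigma_0\sigma_z\rangle\langle\sigma_y\rangle\big| .
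\end{equation}

\section{The entropy of a domain wall}\label{sec:ent}

Here we prove the necessity of the criterion. The approach goes back to Simon and Sokal \cite{SS}, who assumed summable truncated correlations. That assumption is not needed, because the ergodic theorem already locates a wall to bounded accuracy.

Let $\tau$ be a bijection of a set $\Sigma\subset\ZZ$. For an interval $I$ let $T_I$ apply $\tau$ to the coordinates of $\omega\in\Sigma^\ZZ$ which lie in $I$. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$.

\begin{lemma}\label{lem:ent}
Let $\nu$ be a shift invariant probability measure on $\Sigma^\ZZ$. Let $c(\omega)$ be measurable, shift invariant and unaffected by changes of finitely many coordinates. Assume that almost surely, in both directions, the Ces\`aro means of $\omega_x-c(\omega)$ have a positive limit and those of $\tau(\omega_x)-c(\omega)$ a negative limit. Then
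\[ \liminf_{N\to\infty}\frac1{\log N}\max_{|I|\le N}H(T_I\nu\,|\,\nu)\ge2 . \]
\end{lemma}

\begin{proof}
Choose $u\in\{1,\dots,N\}$ and $v\in\{N+1,\dots,2N\}$ uniformly, and $\omega$ according to $\nu$, all independently. Put $\omega'=T_{[u,v)}\omega$. Let $\hat u$ maximize
\[ t\mapsto\sum_{1\le x<t}\big(\omega'_x-c(\omega')\big) \]
over $\{1,\dots,N\}$, and let $\hat v$ minimize it over $\{N+1,\dots,2N\}$.

If $\hat u>u+n$, then the sum of $\tau(\omega_x)-c(\omega)$ over the interval $[u,\hat u)$ is non-negative. If $\hat u<u-n$, then the sum of $\omega_x-c(\omega)$ over $[\hat u,u)$ is non-positive. Both intervals have more than $n$ sites, and $\hat v$ is treated in the same way. By the assumption and shift invariance,
\[ \PP\big(|\hat u-u|>n\text{ or }|\hat v-v|>n\big)\le\varepsilon_n, \]
where $\varepsilon_n\to0$ does not depend on $N$. By Fano's inequality, the mutual information of $(u,v)$ and $\omega'$ is at least
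\[ (1-\varepsilon_n)\,2\log N-2\log(2n+1)-\log2 . \]
This mutual information equals the average of $H(T_{[u,v)}\nu\,|\,\nu)$ minus the relative entropy of the law of $\omega'$ with respect to $\nu$, provided the average is finite. Hence it is at most $\max_{|I|\le2N}H(T_I\nu\,|\,\nu)$. Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:gap}
If $m(J)>0$, then $2\kappa(J)\,m(J)^2\ge1$.
\end{theorem}

\begin{proof}
Let $\nu$ be the plus state at $h=0$. It is ergodic, so the lemma applies with $\tau(s)=-s$ and $c=0$. By the Gibbs property, $T_I\nu$ has density $\exp(-2\sum_{x\in I,y\notin I}J(|x-y|)\sigma_x\sigma_y)$ with respect to $\nu$. Thus, for every $\eta>0$,
\[ H(T_I\nu\,|\,\nu)=4\sum_r\min(r,|I|)J(r)\langle\sigma_0\sigma_r\rangle^+_{J,0}\le4\big(m(J)^2+\eta\big)E_{|I|}(J)+C_\eta . \]
The lemma gives $4(m(J)^2+\eta)\kappa(J)\ge2$, and $\eta$ is arbitrary.
\end{proof}

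\section{Two comparison inequalities}\label{sec:two}

In this section we derive two consequences of Proposition \ref{prop:L}. The first rests on a telescoping sum of the kind used by Lebowitz and Pfister \cite{LP} for the surface tension. The second is a quantitative form of the argument in \cite{L} that the energy determines all even correlations.

For $q,s\in(0,1]$ put
\[ \Phi_q(s)=\frac{s^2}{(q-s^2)_+}\in(0,\infty] . \]
This is non-decreasing in $s$, non-increasing in $q$, and at least $s^2$.

\begin{proposition}\label{prop:A}
Let $K,K'$ be couplings, and assume $S_K(x)\ge q>0$ for $0\le x<N$. Then, for every $h>0$,
\[ \Phi_q\big(M(K+K',h)\big)\ge e^{4qE_N(K')}\,\Phi_q\big(M(K,h)\big). \]
\end{proposition}

\begin{proof}
For $t\in[0,1]$ write $M_t=M(K+tK',h)$ and $G_t(y)=\langle\sigma_0\sigma_y\rangle^+_{K+tK',h}$. In a finite volume with plus boundary condition, the $t$-derivative of $\langle\sigma_0\rangle$ is the sum over $y<z$ of $K'(z-y)$ times the left hand side of \eqref{eq:L}. All terms are non-negative. We keep finitely many of them, apply \eqref{eq:L}, integrate in $t$ and pass to infinite volume. Restoring all terms by monotone convergence, we find for $t_1<t_2$
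\[ M_{t_2}-M_{t_1}\ge\int_{t_1}^{t_2}M_t\sum_rK'(r)\sum_{y\in\ZZ}|G_t(y)-G_t(y+r)|\,dt . \]

Fix $r$. The points $0\le x<\min(r,N)$ lie in distinct classes modulo $r$, and $G_t(x)\ge S_K(x)\ge q$ at each of them. Along every class, $G_t$ tends to $M_t^2$ in both directions. So each of these classes contributes at least $2(q-M_t^2)_+$ to the sum over $y$. Hence the monotone function $M_t$ satisfies
\[ \frac{dM_t}{dt}\ge2E_N(K')\,M_t\,(q-M_t^2)_+\qquad\text{for almost every }t. \]
If $M_1^2\ge q$ there is nothing to prove. Otherwise we use $(\log\Phi_q)'(s)=2q/(s(q-s^2))$. It shows that the non-decreasing function $\log\Phi_q(M_t)$ has derivative at least $4qE_N(K')$ almost everywhere.
\end{proof}

\begin{remark}
The constant cannot be improved. For $K=0$, $q=N=1$ and $K'=b\One_{\{1\}}$ there is equality, by the classical formula $M^2/(1-M^2)=e^{4b}\sinh^2h$.
\end{remark}

\begin{proposition}\label{prop:B}
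Let $h,\delta>0$ and assume $M(K,h)^2\ge1/2$. Then, for all $x\in\ZZ$,
\[ S_{K+\delta\One_F}(x)\ge M(K,h)^2-\frac{4\ell|x|h}{\delta}. \]
\end{proposition}

\begin{proof}
Put $K_t=K+t\One_F$ and $G_t(y)=\langle\sigma_0\sigma_y\rangle^+_{K_t,h}$. Integrating subgradients of the pressure gives
\[ \int_0^\delta\sum_{r\in F}\big(G_t(r)-S_{K_t}(r)\big)\,dt=\Big[P(K_t,h)-P(K_t,0)\Big]_{t=0}^{t=\delta}\le h . \]
All terms of the sum are non-negative. So there is a $t\in[0,\delta]$ for which $G=G_t$ and $S=S_{K_t}$ satisfy $G(r)-S(r)\le h/\delta$ for every $r\in F$.

Apply Proposition \ref{prop:L} to the plus measure with field $h$ and the free measure without field, with $\sigma_B=\sigma_y\sigma_{y+r}$ and $\sigma_C=\sigma_0\sigma_y$. In the infinite volume limit we obtain
\[ |G(y+r)S(y)-G(y)S(y+r)|\le h/\delta\qquad(y\in\ZZ,\ r\in F). \]
Since $G\ge M(K,h)^2\ge1/2$, the ratio $S/G$ changes by at most $4h/\delta$ along a step $\pm r$ with $r\in F$. It equals $1$ at the origin, and $x$ is reached in $\ell|x|$ such steps. As $G\le1$, we conclude that
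\[ S(x)\ge G(x)-4\ell|x|h/\delta\ge M(K,h)^2-4\ell|x|h/\delta . \]
Finally, $S_{K_\delta}\ge S$.
\end{proof}

\section{The ordering threshold}\label{sec:main}

We now switch on the coupling in portions and apply the two propositions in turn. The conclusion is uniform in $J$ and requires the energy bound only up to a given scale. Both features will be used in Section \ref{sec:res}.

\begin{proposition}\label{prop:main}
Let $\gamma>1/2$, $N_*\in\NN$ and $q<1$. There is a $b=b(\gamma,N_*,q,F)$ with the following property. If $J$ is a coupling, $\bar N\le\infty$, and
\[ E_N(J)\ge\gamma\log N\qquad\text{for all integers }N_*\le N\le\bar N, \]
then $S_{J+b\One_F}(x)\ge q$ for all $|x|\le\bar N$.
\end{proposition}

\begin{proof}
Increasing $q$, we may assume that $q\ge1/2$ and $2q(1-\theta)\gamma>1$ for some $\theta\in(0,1)$. Put
\[ N_j=2^{j^2},\qquad h_j=\frac{4^{-j}}{\ell N_{j+1}} . \]
Since $\log\coth h_j=(1+o(1))\log N_{j-1}$, we can fix $k$ so large that $N_{k-1}\ge N_*$, $2^{1-k}\le\theta$, $11\cdot2^{-k}\le1-q$ and
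\begin{equation}\label{eq:k}
\tanh^2(h_j)\,N_{j-1}^{\,4q(1-\theta)\gamma}\ge2^j\qquad(j\ge k).
\end{equation}
Let $q_k=1-2^{-k}$ and $q_{j+1}=q_j-5\cdot2^{-j}$. Then $q_j\ge q$ for all $j\ge k$.

Let $I_k=[1,N_k]$ and $I_j=(N_{j-1},N_j]$ for $j>k$. Choose $b_0$ with $(\tanh b_0)^{\ell N_k}\ge q_k$ and define
\[ J_j=(1-\theta)J\One_{I_j}+2^{-j}J,\qquad K_k=b_0\One_F,\qquad K_{j+1}=K_j+J_j+2^{-j}\One_F . \]
Every $K_j$ is at most $J+b\One_F$, where $b=b_0+1$. It therefore suffices to prove the following.

\smallskip
\textit{Claim.} For $j=k,k+1,\dots$, up to the first index with $N_j\ge\bar N$, we have $S_{K_j}(x)\ge q_j$ for $|x|\le N_j$.

\smallskip
For $j=k$ this follows from Griffiths' inequalities, by keeping only a path of at most $\ell N_k$ edges from $0$ to $x$. Assume the claim for $k,\dots,j$, and let $N_j<\bar N$. Since $2^{-j}N_j\ge N_{j-1}$,
\begin{align*}
\sum_{i=k}^jE_{N_i}(J_i)&\ge(1-\theta)\sum_{r\le N_j}rJ(r)+2^{-j}N_j\sum_{r>N_j}J(r)\\
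&\ge(1-\theta)E_{N_{j-1}}(J)\ge(1-\theta)\gamma\log N_{j-1}.
\end{align*}
Apply Proposition \ref{prop:A} to $(K_i,J_i,q_i,N_i)$ for $i=k,\dots,j$, always with the same field $h_j$. These inequalities can be chained, because $K_{i+1}\ge K_i+J_i$ and $q_{i+1}\le q_i$. With $M=M(K_j+J_j,h_j)$, they and \eqref{eq:k} give
\[ \Phi_{q_j}(M)\ge\tanh^2(h_j)\exp\Big(4q\sum_{i=k}^jE_{N_i}(J_i)\Big)\ge2^j . \]
Hence $M^2\ge q_j-2^{-j}\ge1/2$. Proposition \ref{prop:B} with $\delta=2^{-j}$ now yields, for $|x|\le N_{j+1}$,
\[ S_{K_{j+1}}(x)\ge q_j-2^{-j}-4\ell N_{j+1}h_j2^j=q_{j+1}. \]
This proves the claim.
\end{proof}

Together with Section \ref{sec:ent} this gives our main result.

\begin{theorem}\label{thm:main}
For every coupling $J$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\kappa(J)>1/2$.
\item[(ii)] $m(J+b\One_F)\to1$ as $b\to\infty$.
\item[(iii)] $m(J')>0$ for some coupling $J'$ which differs from $J$ in finitely many values.
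\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and fix $\gamma\in(1/2,\kappa(J))$ and $q<1$. By Proposition \ref{prop:main} with $\bar N=\infty$, we have $S_{J+b\One_F}\ge q$ on $\ZZ$ for large $b$. The same bound holds in the plus state, so $m(J+b\One_F)^2\ge q$. This is (ii), and (ii) implies (iii). If (iii) holds, then Theorem \ref{thm:gap} and $m(J')<1$ give $\kappa(J)=\kappa(J')>1/2$.
\end{proof}

Part (a) of the next corollary is the criterion of \cite{WLCY}, for which we obtain an independent proof.

\begin{corollary}\label{cor:crit}
Let $J$ be a coupling and $\kappa=\kappa(J)$.
\begin{enumerate}
\item[(a)] $\beta_c(J)<\infty$ if and only if $\kappa>0$.
\item[(b)] If $0<\kappa<\infty$, then $2\beta_c\,\kappa\,m(\beta_cJ)^2\ge1$, where $\beta_c=\beta_c(J)$. In particular the magnetization is discontinuous at $\beta_c$.
\item[(c)] If $0<\kappa<\infty$ and $b\to\infty$, then $\beta_c(J+b\One_F)\to1/(2\kappa)$, and the magnetization of $J+b\One_F$ at its critical point tends to $1$.
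\end{enumerate}
\end{corollary}

\begin{proof}
(a) Necessity is contained in Theorem \ref{thm:gap}. Let $\kappa>0$, and let $g$ be the greatest common divisor of the support of $J$. The chain consists of $g$ independent copies of the chain with coupling $J(g\,\cdot)$, for which $E_N=E_{gN}(J)/g$. So we may assume $g=1$ and choose $F$ inside the support of $J$. Fix $\beta_0>1/(2\kappa)$ and then $b$ with $m(\beta_0J+b\One_F)>0$. For large $\beta$ we have $\beta J\ge\beta_0J+b\One_F$.

(b) Apply Theorem \ref{thm:gap} to $\beta J$ and let $\beta\downarrow\beta_c$.

(c) By Theorem \ref{thm:gap}, $\beta_c(J+b\One_F)\ge1/(2\kappa)$. By Theorem \ref{thm:main}, it is eventually at most any given $\beta>1/(2\kappa)$. The last assertion then follows from (b).
\end{proof}

\section{Interface chains}\label{sec:int}

We turn to integer valued height functions. Fix $p\in[1,2]$ and a coupling $J\ne0$. For finite $\Lambda\subset\ZZ$ let $\mu_\Lambda$ be the probability measure on functions $\varphi:\ZZ\to\ZZ$ vanishing outside $\Lambda$ with weight
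\[ \exp\Big(-\sum_{x<y}J(y-x)\,|\varphi_x-\varphi_y|^p\Big). \]
The case $p=1$ is the solid-on-solid chain and $p=2$ is the discrete Gaussian chain.

\begin{definition}
The coupling $J$ is \emph{localizing} if $\sup_\Lambda\mu_\Lambda(\varphi_0^2)<\infty$.
\end{definition}

The link with the Ising model consists of two known facts: log-concavity of marginals \cite{Sh}, and the Ising structure of the signs (see e.g.\ \cite{LO}). A proof is included in the appendix.

\begin{lemma}\label{lem:emb}
Consider the height model with symmetric couplings $K_{xy}\ge0$, summable in $y$, in which all but finitely many sites are pinned at $0$. Assume that every site is connected to a pinned one through positive couplings. Then the law of $\varphi_x$ is symmetric and log-concave. Moreover, $\PP(\varphi_x=0)$ is at least the expectation of $\sigma_x$ in the Ising model with couplings $K/2$ and spins $+1$ at the pinned sites.
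\end{lemma}

\begin{theorem}\label{thm:int}
Let $1\le p\le2$ and let $J\ne0$ be a coupling.
\begin{enumerate}
\item[(a)] If $J$ is localizing, then $\kappa(J)\ge1$. If $p<2$, the inequality is strict.
\item[(b)] If $\kappa(J)>1$, then $J+b\One_F$ is localizing for all large $b$.
\item[(c)] If $\kappa(J)>0$, then $\beta J$ is localizing for all large $\beta$. If $\kappa(J)=0$, it is localizing for no $\beta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $W(n)=\frac12(|n+1|^p+|n-1|^p)-|n|^p$. Then $W(0)=1$ and $0\le W(n)\le2^{p-1}-1\le1$ for $n\ne0$. Let $\tau(n)=n-1$. For $I\subset\Lambda$, the relative entropy of $T_I\mu_\Lambda$ is the mean increase of the energy under $T_I$. By the symmetry $\varphi\mapsto-\varphi$,
\[ H(T_I\mu_\Lambda\,|\,\mu_\Lambda)=\sum_{x\in I,\,y\notin I}J(|x-y|)\,\mu_\Lambda\big(W(\varphi_x-\varphi_y)\big). \]
The conditional law $\pi$ of $\varphi_x$ given all other heights satisfies $\pi_{n-1}\pi_{n+1}\ge e^{-4\|J\|_1}\pi_n^2$. Its atoms are therefore bounded away from $1$, and $\mu_\Lambda(\varphi_x\ne\varphi_y)$ is bounded below uniformly in $\Lambda$, $x\in\Lambda$ and $y\ne x$. Thus
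\begin{equation}\label{eq:H}
H(T_I\mu_\Lambda\,|\,\mu_\Lambda)\le2wE_{|I|}(J)
\end{equation}
with a constant $w\le1$, and $w<1$ if $p<2$.

Average the translates of $\mu_{[-2L,2L]}$ by $x\in[-L,L]$. As $J$ is localizing, these averages are tight. Any limit point $\nu$ as $L\to\infty$ is shift invariant and has finite second moments. It satisfies \eqref{eq:H} for every $I$, since relative entropy is jointly convex and lower semicontinuous. By the ergodic theorem, Lemma \ref{lem:ent} applies with
\[ c(\varphi)=\limsup_n\frac1n\sum_{x=1}^n\varphi_x-\frac12 . \]
It gives $w\kappa(J)\ge1$.

(b), (c) We first show that a coupling $K$ is localizing if $m:=m(K/2)>0$. Let $\pi$ be the law of $\varphi_0$ under $\mu_\Lambda$ and let $n_0=\lceil1/m\rceil$. By Lemma \ref{lem:emb}, $\pi_0\ge m$. By symmetry and unimodality, $\pi_{n_0}\le1/(2n_0+1)\le\pi_0/2$. Log-concavity then gives $\pi_n\le2^{-\lfloor|n|/n_0\rfloor}$, uniformly in $\Lambda$.

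Now (b) follows from Theorem \ref{thm:main}. Part (c) follows from Corollary \ref{cor:crit}(a) and part (a) above.
\end{proof}

\section{Roughening and resistance}\label{sec:res}

In this section $p=2$. We give a second obstruction to localization, which can be present even when $\kappa=\infty$. The proof applies Proposition \ref{prop:main} to a dual chain. For special couplings an exact duality was found in \cite{KH}. In general we replace it by an inequality between quadratic forms.

For a positive definite quadratic form $B$ on $\RR^n$ and $a\in\RR^n$ let
\[ \Theta(a;B)=\sum_{z\in\ZZ^n+a}e^{-B(z)}\Big/\sum_{z\in\ZZ^n}e^{-B(z)}\in(0,1]. \]
Write $\EE_{a,B}$ for the expectation on $\ZZ^n+a$ with weight $e^{-B}$. Regev and Stephens-Davidowitz \cite{RS} proved that, for every linear functional $f$,
\begin{equation}\label{eq:RS}
\Theta(2a;B)\ge\Theta(a;B)^4,\qquad\EE_{a,B}f^2\ge\EE_{0,B}f^2 .
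\end{equation}
Since $\frac{d}{dt}\log\Theta(a;B+tC)=\EE_{0,B+tC}C-\EE_{a,B+tC}C$, the second inequality shows that $\Theta(a;B)$ is non-increasing in $B$.

For $J\ne0$ and real $t\ge1$ define
\[ D(t)=\sum_r\min(r,t)^2J(r),\qquad R_N=\sum_{n=1}^N\frac1{D(n)} . \]
The quantity $R_N$ plays the role of a resistance across distance $N$.

\begin{theorem}\label{thm:res}
Assume $\liminf R_N/\log N>0$. Then $\beta J$ is not localizing for small $\beta>0$.
\end{theorem}

\begin{proof}
Fix $\bar N\in\NN$.

\textit{The dual coupling.} The function $\Psi(s)=\inf_{t\ge1}(t^2+s)/D(t)$ is concave and non-decreasing on $[0,\infty)$. Since $D(t)$ and $t^2/D(t)$ are non-decreasing, we have $\Psi\ge1/D(1)$ and
\[ t^2/D(t)\le\Psi(t^2)\le2t^2/D(t)\qquad(t\ge1). \]
Let $\Psi_0$ interpolate linearly between $(0,0)$ and the points $(n^2,\Psi(n^2))$, $1\le n\le\bar N$, and be constant afterwards. It is concave, non-decreasing and at most $\Psi$. Hence there is a coupling $J^*$ supported in $[1,\bar N]$, with $J^*(1)\ge1/D(1)$, such that
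\[ \sum_rJ^*(r)\min(r^2,s)=\Psi_0(s)+\frac{\min(1,s)}{D(1)}\le2\Psi(s). \]
From $\sum_{n\le N}\min(r^2,n^2)/n^2\le2\min(r,N)$ we get
\begin{equation}\label{eq:E*}
E_N(J^*)\ge R_N/2\qquad(N\le\bar N).
\end{equation}

Let $\epsilon(k)=\sum_rJ(r)|1-e^{ikr}|^2$ and define $\epsilon^*$ from $J^*$ in the same way. Put $u=|1-e^{ik}|$ and $t=2/u$. Then $|1-e^{ikr}|\le u\min(r,t)$, so $\epsilon\le u^2D(t)$ and $\epsilon^*\le2u^2\Psi(t^2)\le16/D(t)$. Therefore
\begin{equation}\label{eq:sym}
\epsilon\,\epsilon^*\le16u^2 .
\end{equation}

\textit{Comparison of forms.} Let $\Lambda=(-L,L]\cap\ZZ$. On functions supported in $\Lambda$ define
\[ Q(v)=\sum_{x<y}J(y-x)(v_x-v_y)^2,\qquad Q^*(z)=\sum_{I\subset\Lambda}J^*(|I|)\,z(I)^2 . \]
Here $I$ runs over intervals and $z(I)=\sum_{x\in I}z_x$. Given $z$, set $v=\sum_{I\subset\Lambda}J^*(|I|)z(I)\One_I$, so that $\langle z,v\rangle=Q^*(z)$. We can write $v=\sum_rJ^*(r)\,c_r*\One_{(0,r]}$ with $\sum_rJ^*(r)\|c_r\|_2^2=Q^*(z)$. The Cauchy--Schwarz inequality gives
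\[ |\hat v|^2\le\frac{\epsilon^*}{u^2}\sum_rJ^*(r)|\hat c_r|^2 . \]
So $Q(v)\le16Q^*(z)$, by \eqref{eq:sym} and Plancherel's theorem. The form $Q^{-1}$ of the inverse matrix thus satisfies $Q^{-1}(z)\ge\langle z,v\rangle^2/Q(v)\ge Q^*(z)/16$.

Let $\mu_\Lambda$ belong to $\beta J$, and put $a=\frac12\One_{\{0\}}$ and $\lambda=\pi^2/(32\beta)$. Poisson summation gives $\mu_\Lambda(\cos\pi s\varphi_0)=\Theta(sa;\pi^2Q^{-1}/\beta)$ for real $s$. By \eqref{eq:RS},
\[ \mu_\Lambda(\cos\pi\varphi_0)\ge\mu_\Lambda(\cos\pi2^{-n}\varphi_0)^{4^n}. \]
Letting $n\to\infty$ and using the monotonicity of $\Theta$, we obtain
\begin{equation}\label{eq:var}
\exp\big(-\tfrac{\pi^2}2\mu_\Lambda(\varphi_0^2)\big)\le\mu_\Lambda(\cos\pi\varphi_0)\le\Theta(a;2\lambda Q^*).
\end{equation}

\textit{Rigidity of the dual chain.} Under $\EE_{0,sQ^*}$ the partial sums of $z$ form a discrete Gaussian chain on $[-L,L]$ with coupling $sJ^*$ and free ends. Its increments are the $z(I)$, and their law does not depend on which site is pinned.

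By assumption there is a $c>0$ with $R_N\ge c\log N$ for all $N\ge1$. Take $\beta$ so small that $\lambda c\ge8$ and $\lambda/(4D(1))\ge b$, where $b$ is the constant of Proposition \ref{prop:main} for $\gamma=N_*=1$, $q=0.995$ and $F=\{1\}$. This choice does not depend on $\bar N$. By \eqref{eq:E*} the proposition applies to $\lambda J^*/4$, and it gives $S_{\lambda J^*/2}(x)\ge0.995$ for $|x|\le\bar N$.

Let $I\ni0$ with $|I|\le\bar N$. Pin one endpoint of the increment $z(I)$ and use Lemma \ref{lem:emb}. For large $L$ and all $s\ge\lambda$, it shows that $z(I)=0$ with probability at least $0.99$. By log-concavity,
\[ \EE_{0,sQ^*}z(I)^2\le2\sum_{n\ge1}n^2198^{-n}<1/8 . \]
On the other hand $\EE_{a,sQ^*}z(I)^2\ge1/4$, as $z(I)$ is then a half-integer. There are $r$ such intervals of length $r$. Using \eqref{eq:RS} for all other intervals, we find
\[ -\frac d{ds}\log\Theta(a;sQ^*)\ge\frac18\sum_rrJ^*(r)\ge\frac{R_{\bar N}}{16}\qquad(s\ge\lambda). \]
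Integrating over $[\lambda,2\lambda]$ and inserting the result in \eqref{eq:var} gives $\mu_\Lambda(\varphi_0^2)\ge R_{\bar N}/(256\beta)$ for large $L$. Since $R_{\bar N}\to\infty$, the theorem follows.
\end{proof}

\section{Applications and examples}

We close with three families of couplings which are not comparable to any power law.

\subsection{The dyadic chain}
Let $J(2^k)=a2^{-k}\log2$ for $k\ge0$ and $J=0$ elsewhere, as in \cite{WLCY}. Then $E_N=a\log N+O(1)$. A strong nearest neighbor coupling magnetizes the Ising chain if and only if $a>1/2$. It localizes the solid-on-solid chain if and only if $a>1$.

\subsection{A jump without a logarithmic upper bound}
For $j\ge1$ let $a_j=e^{-(j-1)!}$ and $g_j=\lceil j!/a_j\rceil$. Put $J(g_j)=a_j$ and $J=0$ elsewhere. For $g_j\le N\le g_{j+1}$ we have
\[ E_N\ge j!+Ne^{-j!}\ge\log N, \]
while $E_N=(1+o(1))\,j!$ at $N=\lceil e^{j!}\rceil$. Thus $\kappa=1$, although $E_{g_j}/\log g_j\to\infty$. By Corollary \ref{cor:crit} the magnetization jumps at the critical point. This case is not covered by \cite{ACCN} or \cite{WLCY}.

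\subsection{Roughening with polynomial wall energy}
Fix an integer $s\ge3$ and put $\eta=2/s$ and $g_j=2^{s^j}$, so that $g_{j+1}^{-\eta}=g_j^{-2}$. The coupling
\[ J=\sum_{j\ge0}g_j^{-1-\eta}\,\One_{[1,g_j]} \]
is summable and non-increasing. For $g_j\le N\le g_{j+1}$,
\[ E_N\ge\tfrac12\max\big(g_j^{1-\eta},Ng_j^{-2}\big)\ge\tfrac12N^{(1-\eta)/(3-\eta)} . \]
On the other hand $D(n)\le C(g_j^{2-\eta}+n^2g_j^{-2})$ for all $n$ and $j$. Hence $R_N\ge cg_j^{\eta/2}$ as soon as $N\ge g_j^{2-\eta/2}$, and so $R_N/\log N\to\infty$.

By Theorems \ref{thm:int} and \ref{thm:res}, the discrete Gaussian chain with coupling $\beta J$ is localized for large $\beta$ and not localized for small $\beta$. The exponent in the lower bound on $E_N$ can be taken arbitrarily close to $1/3$. In particular, the term $b\One_F$ cannot be omitted from Theorem \ref{thm:int}(b), even for monotone couplings with $\kappa=\infty$.

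\appendix
\section{Proofs of Proposition \ref{prop:L} and Lemma \ref{lem:emb}}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Sample $\sigma$ and $\sigma'$ independently and put $t_x=\sigma_x\sigma'_x$. Given $t$, the spins $\sigma$ form an Ising model with couplings $K_{xy}+K'_{xy}t_xt_y\ge0$ and fields $h_x+h'_xt_x\ge0$. By Griffiths' first inequality, $\EE[\sigma_B(1-t_B)(1\pm t_C)]\ge0$. Expanding the product gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:emb}]
Symmetry is clear. Let $w$ be the weight, and let $\varphi,\psi$ vanish at the pinned sites. So do $\varphi\vee(\psi-1)$ and $(\varphi\wedge(\psi-1))+1$. By convexity of $|\cdot|^p$,
\[ w(\varphi)\,w(\psi)\le w\big(\varphi\vee(\psi-1)\big)\,w\big((\varphi\wedge(\psi-1))+1\big). \]
If $\varphi_x=n-1$ and $\psi_x=n+1$, both new configurations take the value $n$ at $x$. The four functions theorem \cite{AD} states that $f_1(u)f_2(v)\le f_3(u\vee v)f_4(u\wedge v)$ for non-negative functions on a distributive lattice implies $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Applied in the variables $u=\varphi$ and $v=\psi-1$, it gives
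\[ \PP(\varphi_x=n-1)\,\PP(\varphi_x=n+1)\le\PP(\varphi_x=n)^2 . \]

Next write $\frac12-\varphi_y=\sigma_ya_y$ with $\sigma_y=\pm1$ and $a_y\in\{\frac12,\frac32,\dots\}$. Given $a$, the signs equal $+1$ at the pinned sites and form an Ising model with couplings
\[ \tfrac12K_{yz}\big((a_y+a_z)^p-|a_y-a_z|^p\big)\ge\tfrac12K_{yz}. \]
By symmetry, $\EE\sigma_x=\PP(\varphi_x\le0)-\PP(\varphi_x\ge1)=\PP(\varphi_x=0)$. Griffiths' second inequality completes the proof.
\end{proof}

\end{document}
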